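# A short proof of the cluster-size threshold for collaborative filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aditya, Dabeer and Dey found the block size, of order $\ln(mn)$, at which a random block-constant $m\times n$ matrix with unknown clusters becomes recoverable from noisy, partly erased entries. We give a proof of about one page, for the same estimator and with the same sharp constant. It uses Hoeffding's inequality once and the Cauchy–Schwarz inequality once. Replacing one lemma gives their theorem for general alphabets and unequal clusters. We also show that their hypothesis on the number of clusters needs a large constant, and that in the binary case a data-dependent threshold removes it.

## 1. The theorem

**Model.** The rows of an $m\times n$ matrix $X$ are partitioned into clusters of sizes $m_1,\dots,m_r$, and the columns into clusters of sizes $n_1,\dots,n_t$. The partitions are deterministic but unknown. A *block* is the product of a row cluster and a column cluster. The matrix $X$ is constant on each block, and the block values are independent and uniform on an alphabet of size $k\ge2$.

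Each entry passes independently through a channel $q(\cdot\mid\cdot)$ on this alphabet and is then erased with probability $\epsilon<1$. The result is $Y$. The error probability of an estimator $\hat X(Y)$ is $P_e=\Pr(\hat X\ne X)$. The channel is fixed, and limits are taken as $mn\to\infty$.

**The threshold estimator of [1].** For distinct rows $u,v$, let $N_{uv}$ be the number of columns in which neither is erased. Let $d_{uv}$ be the fraction of these columns in which the two rows of $Y$ differ (any value in $[0,1]$ if $N_{uv}=0$).

1. Declare $u,v$ to be in the same cluster if $d_{uv}<d_0$. Test all pairs of columns in the same way.
2. Decode each resulting block by maximum likelihood, breaking ties arbitrarily.

If the tests do not define partitions, the output is arbitrary. The running time is $O(mn(m+n))$.

Let $d_{\rm lb}$ be the probability that two independent uses of $q$ give different outputs when they share one uniform input. Let $d_{\rm ub}$ be the same probability for two independent uniform inputs. Fix $d_0\in(d_{\rm lb},d_{\rm ub})$, put

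$$g=(1-\epsilon)^2\min\{d_0-d_{\rm lb},\ d_{\rm ub}-d_0\},$$

and fix any $K>g^{-2}$.

In the *binary model*, $k=2$, the channel flips a symbol with probability $p\in[0,1/2)$, and all $m_i=m_0$ and $n_j=n_0$. Then $d_{\rm lb}=2p(1-p)$ and $d_{\rm ub}=1/2$, and maximum likelihood is majority vote.

**Theorem A** (the main result, Theorem 1, of [1]). *In the binary model, let*

$$\rho=\epsilon+2(1-\epsilon)\sqrt{p(1-p)},\qquad s^\circ=\frac{\ln(mn)}{\ln(1/\rho)},$$

*with $s^\circ=0$ if $\rho=0$.*

*(a) If $m_0n_0\le(1-\delta)s^\circ$ for a fixed $\delta>0$, then $P_e\to1$ for every estimator.*

*(b) If $m_0n_0\ge s^\circ$, $t\ge K\ln m$ and $r\ge K\ln n$, then $P_e\to0$ for the threshold estimator.*

If only a bound $p\le p_0<1/2$ is known, every $d_0\in(2p_0(1-p_0),1/2)$ is admissible, as in [1].

In [1], part (b) assumes $m\asymp n$, so that $\ln m\sim\ln n$, and the conditions on $t,r$ are written $t=\Omega(\log n)$, $r=\Omega(\log m)$. The implied constants must be sufficiently large. The union bound in [1] requires this, and the conference version says so explicitly [2, Theorem 2]. Section 5 shows that the statement is false for this estimator with arbitrary constants.

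For a general channel, let $W_a$ be the law of an entry of $Y$ when the entry of $X$ is $a$, counting erasure as an output letter. Define

$$\rho=\max_{a\ne b}\ \min_{0\le\lambda\le1}\sum_{y:\,W_a(y)W_b(y)>0}W_a(y)^\lambda W_b(y)^{1-\lambda},\tag{1}$$

and define $s^\circ$ from $\rho$ as before. Put

$$t_*=\frac{n^2}{\sum_j n_j^2},\qquad r_*=\frac{m^2}{\sum_i m_i^2}.$$

For equal clusters, $t_*=t$ and $r_*=r$.

**Theorem B** (Theorem 4 of [1], with one constant for both directions). *Assume $0<\rho<1$.*

*(a) If $\max_{i,j}m_in_j\le(1-\delta)s^\circ$ for a fixed $\delta>0$, then $P_e\to1$ for every estimator.*

*(b) If $\min_{i,j}m_in_j\ge s^\circ$, $t_*\ge K\ln m$ and $r_*\ge K\ln n$, then $P_e\to0$ for the threshold estimator.*

## 2. Previous work and what is new

The conference paper [2] found the order of the threshold. The paper [1] found the sharp constant and treated general alphabets. Later work on this model studies other questions: Barman and Dabeer [3] analyse the error in a single recommendation, and Xu et al. [4] analyse cluster recovery when $\epsilon$ may tend to 1. I know of no proof of Theorem A or B other than that of Aditya, Dabeer and Dey. Comparisons and numbering refer to the arXiv version of [1].

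We keep their outline: reveal the clusters for the converse, and cluster before decoding for achievability. The estimates change as follows.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Clustering | Condition on the erasures and on $X$, optimize a Chernoff bound, average over $X$ with an auxiliary lemma, then average over the erasures. Do this for each of two kinds of error (Theorems 3 and 6, Lemma 3). | Clear the denominator of $d_{uv}$ and group terms by column cluster. One unconditional Hoeffding bound covers both errors and every channel. |
| Lower bound for one binary block | Condition on the number of unerased entries, bound binomial coefficients by entropy estimates, and sum again. | Cut a tied block in half and apply Cauchy–Schwarz. |
| From one block to the converse | Control accidental coincidences between clusters (Lemma 1), using lower bounds on $r,t$ that the statement does not assume. | An exact factorization, with no condition on $r,t$. |
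| General alphabets | Method of types, with a separate treatment of heavily erased blocks (Theorem 5). | One change of measure. |

The main saving is in the first row. The block values, the noise and the erasures are all independent across column clusters, so they need not be handled one at a time.

The tools are classical. The upper bound in Lemma 3 is the Bhattacharyya bound, which also appears in [1]. Its lower bound adapts the folklore estimate for the return probability of a symmetric random walk. Lemma 4 is a form of Chernoff's theorem [6], proved by tilting as in Shannon, Gallager and Berlekamp [7]. What is new is the short proof assembled from these tools, together with Propositions 5 and 6. The latter confirms the suggestion in [1, Section III-C] that the condition on $r,t$ might be avoidable, although the threshold has to be changed.

Apart from elementary inequalities we quote only the following, which [1] also uses.

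**Hoeffding's inequality** [5, Theorem 2]. *Let $T$ be a sum of independent random variables, the $j$-th of which lies in an interval of length $\ell_j$. For $x>0$, each of $\Pr(T-\mathbb ET\ge x)$ and $\Pr(T-\mathbb ET\le-x)$ is at most $\exp(-2x^2/\sum_j\ell_j^2)$.*

## 3. Proof of Theorem A

This section is the complete proof. Lemmas 1 and 2 hold in the general model.

Let $W_a^s$ be the $s$-fold product of $W_a$. The least error probability in guessing a uniform symbol from $s$ observations of it is

$$\beta_s=1-\frac1k\sum_y\max_aW_a^s(y),$$

and maximum likelihood attains it. Put $\Lambda=\sum_{i,j}\beta_{m_in_j}$.

**Lemma 1.** *Every estimator, even one that knows the partitions, has $P_e\ge1-e^{-\Lambda}$.*

*Proof.* By averaging, we may assume that the estimator is deterministic. Then

$$\Pr(\hat X=X)\le\sum_y\max_x\Pr(X=x,\,Y=y)=\prod_{i,j}(1-\beta_{m_in_j})\le e^{-\Lambda}.$$

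The equality holds because the law of $(X,Y)$ is a product over blocks, so both the maximum and the sum factor. ∎

**Lemma 2.** *Some pairwise test is wrong with probability at most $m^2e^{-2g^2t_*}+n^2e^{-2g^2r_*}$. Consequently, if $t_*\ge K\ln m$ and $r_*\ge K\ln n$, the threshold estimator has $P_e\le\Lambda+o(1)$.*

*Proof.* Fix rows $u\ne v$. Write

$$T=N_{uv}(d_{uv}-d_0)=\sum_{c=1}^n\xi_c,\qquad \xi_c=\mathbf 1\{Y_{uc},Y_{vc}\text{ both unerased}\}\big(\mathbf 1\{Y_{uc}\ne Y_{vc}\}-d_0\big).$$

If $u,v$ are in the same cluster, then $\mathbb E\xi_c=(1-\epsilon)^2(d_{\rm lb}-d_0)\le-g$, and a wrong answer implies $T\ge0$. Otherwise $\mathbb E\xi_c=(1-\epsilon)^2(d_{\rm ub}-d_0)\ge g$, and a wrong answer implies $T\le0$.

Group the $\xi_c$ by column cluster. The $t$ group sums are independent, because they involve disjoint sets of block values and channel uses. Since $\xi_c\in[-d_0,1-d_0]$, the $j$-th group sum lies in an interval of length $n_j$. By Hoeffding's inequality, the answer is wrong with probability at most

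$$\exp\Big(-2g^2n^2\Big/\sum_jn_j^2\Big)=e^{-2g^2t_*}.$$

Summing over pairs of rows, and likewise over pairs of columns, gives the first claim.

Under the stated conditions, $n\ge t_*\ge K\ln m$ and $m\ge r_*\ge K\ln n$, so both $m$ and $n$ tend to infinity. Since $g^2K>1$, the bound tends to 0. Finally, the estimator errs only if a test is wrong or maximum likelihood errs on a true block. The latter event has probability at most $\Lambda$. ∎

**Lemma 3.** *In the binary model, $\ \dfrac{\rho^{s+1}}{s+2}\le2\beta_s\le\rho^s$.*

*Proof.* Write the two symbols as $\pm1$ and erasure as $0$. For $y\in\{-1,0,1\}^s$ put $P(y)=W_{+1}^s(y)$, so that $W_{-1}^s(y)=P(-y)$. Then

$$2\beta_s=\sum_y\min\{P(y),P(-y)\}.$$

Give the word $y$ the weight $w(y)=\sqrt{P(y)P(-y)}$. This is a product of letter weights, namely $\epsilon$ for $0$ and $(1-\epsilon)\sqrt{p(1-p)}$ for each of $\pm1$. So the words of length $s$ have total weight $\rho^s$. The minimum above is at most $w(y)$, which proves the upper bound.

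If the letters of $y$ sum to zero, then $P(y)=P(-y)$ and the minimum equals $w(y)$. Let $c_j$ be the total weight of the words of length $l$ with sum $j$, so that $c_{-j}=c_j$. Cutting a zero-sum word of length $2l$ in half and applying Cauchy–Schwarz gives

$$2\beta_{2l}\ \ge\ \sum_{j=-l}^{l}c_jc_{-j}\ =\ \sum_{j=-l}^{l}c_j^2\ \ge\ \frac{\big(\sum_jc_j\big)^2}{2l+1}\ =\ \frac{\rho^{2l}}{2l+1}.$$

This settles even $s$. For odd $s$ use $\beta_s\ge\beta_{s+1}$, which holds because a decoder may ignore an observation. ∎

**Proof of Theorem A.** Let $s=m_0n_0$, so that $\Lambda=mn\beta_s/s$. If $\rho=0$, then (a) is vacuous and $\Lambda=0$, so Lemma 2 gives (b). Assume $\rho>0$.

(a) Here $mn\rho^s\ge(mn)^\delta$ and $s=O(\ln(mn))$. By Lemma 3,

$$\Lambda\ge\frac{\rho\,(mn)^\delta}{2s(s+2)}\to\infty,$$

and Lemma 1 gives $P_e\to1$.

(b) Here $mn\rho^s\le1$ and $s\to\infty$. By Lemma 3, $\Lambda\le1/(2s)\to0$, and Lemma 2 gives $P_e\to0$. ∎

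The same bound proves the refinement remarked on in [1]: in (a), $\delta$ may tend to zero provided $\delta\ln(mn)-2\ln\ln(mn)\to\infty$.

## 4. Proof of Theorem B

Only Lemma 3 needs to be replaced.

**Lemma 4.** *With $\rho$ as in (1), there is a constant $\sigma\ge0$, depending only on the channel, such that*

$$\rho^se^{-\sigma\sqrt s}\le k\beta_s\le\binom k2\rho^s.$$

*Proof.* Put $M_{ab}=\sum_y\min\{W_a^s(y),W_b^s(y)\}$. The sum of $k$ nonnegative numbers, with the largest left out, is at least the minimum of any two of them. It is also at most the sum of all the pairwise minima. Hence

$$\max_{a\ne b}M_{ab}\le k\beta_s\le\sum_{\{a,b\}}M_{ab}.\tag{2}$$

Fix $a\ne b$, and write $P=W_a$ and $Q=W_b$. If their common support $\Sigma$ is empty, the pair contributes zero to both (1) and (2). Otherwise let $\lambda$ minimize $f(\lambda)=\sum_{y\in\Sigma}P(y)^\lambda Q(y)^{1-\lambda}$ on $[0,1]$, and let $z=f(\lambda)$.

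Draw $y_1,\dots,y_s$ independently from the law $R=P^\lambda Q^{1-\lambda}/z$ on $\Sigma$, and put $L=\sum_i\ln\big(P(y_i)/Q(y_i)\big)$. On $\Sigma^s$ the product laws satisfy

$$P^s=z^sR^se^{(1-\lambda)L},\qquad Q^s=z^sR^se^{-\lambda L}.\tag{3}$$

Therefore $M_{ab}=z^s\,\mathbb E\exp\big(\min\{(1-\lambda)L,\,-\lambda L\}\big)$. The exponent is never positive, so $M_{ab}\le z^s$.

Next, $\mathbb EL=sf'(\lambda)/z$. By minimality, $f'(\lambda)\ge0$ if $\lambda<1$, and $f'(\lambda)\le0$ if $\lambda>0$. Thus

$$(1-\lambda)\,\mathbb EL\ge0,\qquad-\lambda\,\mathbb EL\ge0.\tag{4}$$

So the exponent is at least $-|L-\mathbb EL|$. If $\sigma^2$ is the variance of one term of $L$, Jensen's inequality gives

$$M_{ab}\ge z^se^{-\mathbb E|L-\mathbb EL|}\ge z^se^{-\sigma\sqrt s}.$$

Now apply (2), using a pair with $z=\rho$ for the lower bound. ∎

**Proof of Theorem B.** (a) Let $s$ be the largest block size, so $s=O(\ln(mn))$. There are at least $mn/s$ blocks, and the lower bound in Lemma 4 decreases with the block size. Hence

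$$\Lambda\ge\frac{(mn)^\delta e^{-\sigma\sqrt s}}{ks}\to\infty.$$

Apply Lemma 1.

(b) Let $s$ be the smallest block size. There are at most $mn/s$ blocks, so $\Lambda\le k\,mn\rho^s/s\le k/s\to0$. Apply Lemma 2. An admissible $d_0$ exists because, for a uniform symbol $a$,

$$d_{\rm ub}-d_{\rm lb}=\sum_y\operatorname{Var}_a\,q(y\mid a)>0.\qquad∎$$

**The constants in [1].** Write $q_a=q(\cdot\mid a)$. Theorem 4 of [1] uses the two constants $\epsilon+(1-\epsilon)e^{-C_1\pm\delta}$, where

$$C_1=\min_{a\ne b}\min_\nu\max\{D(\nu\|q_a),D(\nu\|q_b)\}.$$

We have $\rho=\epsilon+(1-\epsilon)e^{-C_1}$, so Theorem B implies that statement for every small $\delta>0$.

To check this identity, apply the construction in Lemma 4 to $P=q_a$ and $Q=q_b$. Only laws $\nu$ on $\Sigma$ make the maximum finite. For these,

$$\lambda D(\nu\|P)+(1-\lambda)D(\nu\|Q)=D(\nu\|R)-\ln z\ge-\ln z.$$

For $\nu=R$, both divergences are at most $-\ln z$, by (3) and (4). So the inner minimum equals $-\ln z$. Adding erasures replaces $f$ by $\epsilon+(1-\epsilon)f$.

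**The degenerate channels.** The assumption $0<\rho<1$ is also needed in [1], although it is not stated there. If $\rho=0$, then $Y$ determines $X$ and the converse fails. If $\rho=1$, then two symbols have the same output law, so $\beta_s\ge1/k$ and achievability fails by Lemma 1. In each case the other half of [1, Theorem 4] follows from Lemmas 1 and 2, using $\Lambda=0$ or $\Lambda\ge rt/k$ respectively.

## 5. The hypothesis on the number of clusters

This section is not needed for Theorems A and B. We work in the binary model with $m\asymp n$, and put $\mu=2p(1-p)<1/2$ and $\eta=n^{-1/3}$. "With high probability" means with probability tending to 1.

For two rows, or two columns, let $h_{uv}$ be the fraction of positions at which they differ in $X$. Put $\bar d_{uv}=\mu+(1-2\mu)h_{uv}$. With high probability,

$$|d_{uv}-\bar d_{uv}|<\eta\quad\text{for all pairs of rows and all pairs of columns.}\tag{5}$$

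Indeed, condition on $X$ and repeat the argument of Lemma 2 with $\bar d_{uv}\pm\eta$ in place of $d_0$. A threshold outside $[0,1]$ cannot be crossed and needs no bound. The $\xi_c$ are now themselves independent, and $\mathbb E[T\mid X]=\mp(1-\epsilon)^2\eta n$. So a pair of rows violates (5) with probability at most $2\exp(-2(1-\epsilon)^4n^{1/3})$. Columns are treated alike, and a union bound proves (5).

**Proposition 5 (the constant cannot be arbitrary).** *Let $d_0=(1+\mu)/3$, the value used in Figure 1 of [1]. There are a constant $c>0$ and a sequence of models with $m=n=m_0n_0$ and $r,t\ge c\ln n$ for which the threshold estimator has $P_e\to1$.*

*Proof.* Let $t\to\infty$ through integers not divisible by 3. Call two row clusters *close* if their rows have $h<1/3$. This has probability $\pi=\Pr(\mathrm{Bin}(t,1/2)<t/3)$, and $2^{1-t}\le\pi\le e^{-t/18}$ for $t\ge4$. Take

$$r=\lceil\pi^{-3/5}\rceil,\qquad m_0=t,\qquad n_0=r.$$

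Then $m=n=m_0n_0=rt$, $\ln n=\Theta(t)$ and $r\ge e^{t/30}$.

By the column half of Lemma 2, all column tests are correct with high probability. For rows, $\bar d_{uv}-d_0=(1-2\mu)(h_{uv}-1/3)$. Its absolute value is at least $(1-2\mu)/(3t)$, which exceeds $\eta$ for large $t$. So under (5) the test accepts exactly the row pairs with $h_{uv}<1/3$.

The patterns of disagreement between pairs of row clusters are uniform on $\{0,1\}^t$ and pairwise independent. Hence some cluster is close to two others with probability at most $r^3\pi^2\to0$. So with high probability the tests define partitions.

The number of close pairs with $h>0$ has mean at least $\binom r2\pi/2\to\infty$, and variance at most its mean. By Chebyshev's inequality, such a pair exists with high probability. The estimator then merges two different rows of $X$, and errs. ∎

The failure comes from fixing $d_0$ in advance. In the next statement we exclude $\rho=0$, where $Y=X$ and there is nothing to estimate.

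**Proposition 6 (removing the hypothesis).** *Let $d_{\min}$ be the least $d_{uv}$ over all pairs of rows and all pairs of columns. Run the threshold estimator with $d_0=d_{\min}+2\eta$. If $\rho>0$, $m\asymp n$ and $m_0n_0\ge s^\circ$, then $P_e\to0$, with no condition on $r$ or $t$.*

This estimator needs no knowledge of $p,p_0,\epsilon,m_0$ or $n_0$.

*Proof.* We claim that, with high probability, every nonzero $h_{uv}$ is at least $n^{-1/4}$. For rows this is certain when $t\le n^{1/4}$, because $th_{uv}$ is an integer. When $t>n^{1/4}$, rows in different clusters have $h_{uv}\le1/4$ with probability at most $e^{-t/8}$, and a union bound applies. Columns are treated alike.

Assume this event and (5). Since $s=m_0n_0\to\infty$, some pair of rows or of columns has $h_{uv}=0$. Therefore $|d_{\min}-\mu|<\eta$, that is, $\mu+\eta<d_0<\mu+3\eta$. A pair with $h_{uv}=0$ has $d_{uv}<\mu+\eta$ and is accepted. For large $n$, any other pair has

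$$d_{uv}>\mu+(1-2\mu)n^{-1/4}-\eta>\mu+3\eta$$

and is rejected. So the tests find exactly the classes of identical rows and of identical columns of $X$.

These classes depend only on $X$. They define at most $mn/s$ constant blocks, each of size at least $s$. Condition on $X$ alone, and consider such a block, say with value $+1$. In the notation of Lemma 3, majority vote can err only on words $y$ with sum at most zero. These satisfy $P(y)\le w(y)$, so the block is decoded wrongly with probability at most $\rho^s$. Hence

$$P_e\le\frac{mn\rho^s}{s}+o(1)\le\frac1s+o(1)\to0.\qquad∎$$
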